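\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\LieG}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\resk}{\mathfrak{f}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\buil}{\mathcal{B}}
\newcommand{\Norms}{\mathcal{N}}
\newcommand{\ord}{\mathfrak{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ani}{n_\circ}
\newcommand{\ep}{\varepsilon}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
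\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The building set of a Lie triple]{The building set of a Lie triple, and nilpotent orbits of $p$-adic orthogonal groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein, Ma, Nevins and Yap proved that, for $\GL_n(D)$, $\SL_n(D)$ and classical groups over a local non-archimedean field of large residual characteristic $p$, DeBacker's building set of an $\mathfrak{sl}_2$-triple is the building of its centralizer. We derive this theorem from one elementary identity in $\mathfrak{sl}_2$-modules, with no reduction modulo $p$ and no lifting. The argument applies whenever the Jordan blocks have size at most $p$, and this bound cannot be raised. We also give a short proof of their count of the rational nilpotent orbits of orthogonal groups.
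\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a reductive group over a local non-archimedean field $k$, with ring of integers $\R$ and residual characteristic $p\neq 2$. For large $p$, DeBacker \cite{DeBacker} classified the rational nilpotent orbits of $G$ by means of its Bruhat--Tits building $\buil(G)$. His classification is read off from the maximal facets of the \emph{building sets}
\[
\buil(Y,H,X)=\{x\in\buil(G)\mid Y,H,X\in\LieG_{x,0}\}
\]
of Lie triples $\{Y,H,X\}$ in the Lie algebra $\LieG$. Bernstein, Ma, Nevins and Yap \cite{BMNY} showed that for linear and classical groups this set is again a building. They also counted the rational nilpotent orbits of orthogonal groups.

The principal aim of this note is a simpler proof of the first of these results, given in Section~\ref{S:building}. A secondary aim is to shorten the count, which we do in Section~\ref{S:count}.

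\vspace{12pt}

Here are the precise statements. Write $h$ for the Coxeter number of $G$ (the largest one, if the root system is reducible). As in \cite{BMNY}, the characteristic of $k$ is zero or exceeds $3(h-1)$.

\begin{maintheorem}[Theorem~\ref{T:building}]
Let $G$ be $\GL_n(D)$, $\SL_n(D)$ or a classical group. Let $\{Y,H,X\}$ be a Lie triple in $\LieG$, let $\phi\colon\SL_2(k)\to G$ be the associated homomorphism, and let $G^\phi$ be the centralizer of its image. If the Jordan blocks of $X$ have size at most $p$, then
\[
\buil(Y,H,X)=\buil(G)^{\phi(\SL_2(\R))},
\]
and this set is identified $G^\phi$-equivariantly with $\buil(G^\phi)$.
\end{maintheorem}

The condition on Jordan blocks holds for every triple once $p>h$, and so under the hypotheses on $p$ in \cite[\S\S3, 5.1]{BMNY}. The theorem therefore contains \cite[Theorem~6.1]{BMNY}. Example~\ref{Ex:sharp} shows that it fails for a block of size $p+1$.

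The proof in \cite{BMNY}, which extends Yap's treatment of split even orthogonal groups \cite{Yap}, is the only earlier one we know. It takes the first equality from \cite[Corollary~4.5.5]{DeBacker}. For the identification, it reduces an $\SL_2(\R)$-stable lattice modulo the maximal ideal, invokes semisimplicity over the residue field, and lifts the resulting decomposition by a theorem of McNinch \cite[Proposition~5.3.1]{McNinch2018}.

We use none of these three results. Expand a vector of the natural module as $v=\sum Y^av_{i,a}$, where $v_{i,a}$ is a highest weight vector of weight $i-1$. If no index larger than $i$ occurs, then
\[
X^{i-1}Y^{i-1-a}\,v=(i-1)!^2\;v_{i,a},
\]
and the factorial is a unit. It follows at once that a norm which $X$ and $Y$ do not increase is the maximum of the norms of the $v_{i,a}$. Since points of the building are norms, this is the substance of the theorem.

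The identification so obtained is that of \cite{BMNY}, written for norms instead of lattice functions. Broussous--Lemaire \cite{BL}, Broussous--Stevens \cite{BS} and Skodlerack \cite{Sko} had used such models to study centralizers of semisimple elements. Stripping off highest weight components one at a time is familiar from the Lefschetz decomposition \cite[\S1.4]{Kleiman}, and a decomposition of $\mathfrak{sl}_2$-modules over rings with small factorials inverted appears in \cite[\S1.3]{HHLMMM}. Our contribution is to notice that this elementary step can replace the three results above. Like \cite{BMNY}, we work in the natural module, and we do not address Ma's conjecture, recorded there, for general semisimple groups.

For the second result, let $\lambda$ be a partition of $n\geq1$ whose even parts have even multiplicity. Let $\chi_1$, $\chi_2$ and $\chi_{3+}$ be the numbers of distinct odd parts of multiplicity one, two and at least three.

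\begin{maintheorem}[Theorem~\ref{T:count}]
Let $q$ be a nondegenerate quadratic form over $k$ of dimension $n$ and anisotropic dimension $\ani$. The nilpotent elements of Jordan type $\lambda$ in $\so(q)$ form $T$ orbits under $\Orth(q)$, where
\begin{equation}\label{E:count}
T=\begin{cases}
\frac18\,4^{\chi_1}7^{\chi_2}8^{\chi_{3+}} & \text{if $\chi_{3+}\geq1$},\\[2pt]
\frac18\,4^{\chi_1}7^{\chi_2}+(2-\ani)2^{\chi_1-2} & \text{if $\chi_{3+}=0$ and $\chi_1\geq1$},\\[2pt]
\frac18\left(7^{\chi_2}-(-1)^{\chi_2}\right)+\ep & \text{if $\chi_{3+}=\chi_1=0$}.
\end{cases}
\end{equation}
Here $\ep=1$ if $\ani=0$ and $\chi_2$ is even, $\ep=-1$ if $\ani=4$ and $\chi_2$ is odd, and $\ep=0$ otherwise. They also form $T$ orbits under $\SO(q)$, except that they form two when $\ani=0$ and $\lambda$ has no odd part.
\end{maintheorem}

In \cite[\S4]{BMNY} this is proved by case-by-case inductions over a table of the Witt group. We replace these by the remark that $2-\ani$, as a function on the Witt group, is an eigenfunction of each convolution that occurs.

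\vspace{12pt}

Section~\ref{S:notation} recalls the description of buildings by norms, and Section~\ref{S:triples} sets up the standard coordinates attached to a Lie triple. The two theorems are proved, independently of each other, in Sections~\ref{S:building} and~\ref{S:count}.

\section{Notation and buildings}\label{S:notation}

Let $\varpi$ be a uniformizer of $k$ and $\resk$ its residue field. Let $D$ be a finite-dimensional division algebra over $k$, with the absolute value $|\cdot|$ extending that of $k$. Let $V$ be a finite-dimensional right $D$-vector space. The group $G$ is one of the following.
\begin{itemize}
\item $\GL(V)$ or $\SL(V)$, where $D$ has centre $k$.
\item A \emph{classical group}: the isometry group $\rU(V,F)$ of a nondegenerate hermitian or skew-hermitian form $F$, or its subgroup $\SU(V,F)$ of elements of reduced norm one. The involution of $D$ may be trivial, and its fixed field in the centre of $D$ is $k$.
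\end{itemize}
All buildings are enlarged buildings, and the building of a disconnected group is that of its identity component.

A \emph{norm} on $V$ is a function $\alpha\colon V\to\mathbb{R}_{\geq0}$, vanishing only at $0$, such that $\alpha(vd)=\alpha(v)|d|$ and $\alpha(v+w)\leq\max(\alpha(v),\alpha(w))$. The group $\GL(V)$ acts on the set $\Norms(V)$ of norms by $g\alpha=\alpha\circ g^{-1}$. The set
\[
\ord_\alpha=\{A\in\End_D(V)\mid \alpha(Av)\leq\alpha(v)\text{ for all }v\in V\}
\]
is an $\R$-algebra, and a subgroup of $\GL(V)$ fixes $\alpha$ exactly when it lies in $\ord_\alpha$. When a form $F$ is given, the \emph{dual} of $\alpha$ is the norm
\[
\alpha^\vee(v)=\sup_{w\neq0}\frac{|F(v,w)|}{\alpha(w)}.
\]

We use the standard model of the building. It is the one used in \cite{BMNY}, where a norm is recorded by the lattice function formed by its balls.
\begin{enumerate}[(B1)]
\item $\buil(\GL(V))=\Norms(V)$, and $\buil(\SL(V))=\Norms(V)/\mathbb{R}_{>0}$ is the set of norms up to scaling \cite{GI}, \cite[2.11, 2.13]{BT84}.
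\item For a classical group, $\buil(G)=\{\alpha\in\Norms(V)\mid\alpha^\vee=\alpha\}$; see \cite[2.12]{BT87} or \cite[\S3]{Sko}. (For the split group $\Orth_2$, both sides are a line.)
\item If $x\in\buil(G)$ is represented by $\alpha$, then $\LieG_{x,0}=\LieG\cap\ord_\alpha$ \cite{BL,Lemaire}.
\end{enumerate}

\section{Lie triples and their centralizers}\label{S:triples}

\subsection{Coordinates}
Let $\{Y,H,X\}\subset\LieG$ be a Lie triple, so that $[H,X]=2X$, $[H,Y]=-2Y$ and $[X,Y]=H$. As an $\mathfrak{sl}_2(k)$-module, $V$ is a direct sum of modules $U_i=\mathrm{Sym}^{i-1}(k^2)$, with $i<p$ if $k$ has characteristic $p$.

In characteristic zero this is Weyl's theorem. In characteristic $p$, Jacobson's theorem gives it provided that $X^{p-1}=Y^{p-1}=0$ \cite{Jacobson}, \cite[\S5.4]{Carter}. That proviso holds here. Over $\bar k$, the module $V$ is a sum of $G$-modules of dimension at most $h+2<p$. On each of them the commutators $2X^r=[HX^{r-1},X]$, $r\geq1$, have trace zero, so $X$ is nilpotent, and likewise $Y$.

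Consider the $D$-subspaces
\[
M_i=\{u\in V\mid Xu=0,\ Hu=(i-1)u\},
\]
where $i$ runs over the set $I$ of those $i$ for which $U_i$ occurs in $V$. Every $v\in V$ has a unique expansion
\begin{equation}\label{E:coords}
v=\sum_{i\in I}\sum_{a=0}^{i-1}Y^av_{i,a},\qquad v_{i,a}\in M_i,
\end{equation}
and we call the $v_{i,a}$ the \emph{coordinates} of $v$. For $u\in M_i$ we have
\begin{equation}\label{E:action}
Xu=0,\qquad Y^iu=0,\qquad XY^au=a(i-a)\,Y^{a-1}u\quad(0<a<i),
\end{equation}
and the coefficients $a(i-a)$ are nonzero in $k$.

Thus $X$ has $m_i=\dim_DM_i$ Jordan blocks of size $i$. Let $\ell=\max I$ be the largest size. The classification of nilpotent elements by partitions gives $\ell\leq h$ in types $A$ and $C$, and $\ell\leq h+1$ in types $B$ and $D$. In particular, $p>h$ implies $\ell\leq p$.

The homomorphism $\phi$ associated to the triple is the natural action of $\SL_2$ on the summands $U_i$. Explicitly,
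\begin{equation}\label{E:exp}
\phi\left(\smat{1&t\\0&1}\right)=\exp(tX),\qquad
\phi\left(\smat{1&0\\t&1}\right)=\exp(tY),
\end{equation}
and conversely $X=\log(\exp X)$ and $Y=\log(\exp Y)$. Since $X^\ell=Y^\ell=0$, these series are polynomials with coefficients in $\mathbb{Z}[1/(\ell-1)!]$. The matrices in \eqref{E:exp} generate $\SL_2(k)$ as $t$ runs over $k$, and $\SL_2(\R)$ as $t$ runs over $\R$.

\subsection{Forms and centralizers}
When $G$ is classical, define a form on $M_i$ by $F_i(u,u')=F(u,Y^{i-1}u')$. Since $Y$ is skew for $F$, the form $F_i$ has the same symmetry as $F$ for odd $i$, and the opposite symmetry for even $i$.

\begin{lemma}\label{L:form}
For all $v,w\in V$,
\begin{equation}\label{E:form}
F(v,w)=\sum_{i,a}(-1)^aF_i(v_{i,a},w_{i,i-1-a}).
\end{equation}
In particular, each $F_i$ is nondegenerate.
\end{lemma}

\begin{proof}
For $u\in M_i$ and $u'\in M_j$ we have $F(Y^au,Y^bu')=(-1)^aF(u,Y^{a+b}u')$. This vanishes if $a+b>j-1$. It also vanishes if $a+b<j-1$, for then $Y^{a+b}u'$ lies in $XV$ by \eqref{E:action}, and $XV$ is orthogonal to $u\in\ker X$. So it can be nonzero only if $a+b=j-1$ and, by symmetry, $a+b=i-1$.
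\end{proof}

By \eqref{E:exp} and its inverse, $g\in\GL(V)$ centralizes the image of $\phi$ if and only if it commutes with $X$ and $Y$. By \eqref{E:action}, this means that $(gv)_{i,a}=g_iv_{i,a}$ for some elements $g_i\in\GL(M_i)$. Together with \eqref{E:form}, this gives
\begin{equation}\label{E:cent}
\GL(V)^\phi=\prod_{i\in I}\GL(M_i),\qquad \rU(V,F)^\phi=\prod_{i\in I}\rU(M_i,F_i),
\end{equation}
with $\Nrd(g)=\prod_i\Nrd(g_i)^i$. The argument is unchanged by extension of scalars, so these are equalities of algebraic groups.

\section{The building set and the building of the centralizer}\label{S:building}

Assume in this section that $\ell\leq p$, so that $(\ell-1)!\in\R^\times$. Define
\[
\sE\colon\prod_{i\in I}\Norms(M_i)\longrightarrow\Norms(V),\qquad
\sE\big((\alpha_i)\big)(v)=\max_{i,a}\alpha_i(v_{i,a}).
\]
This map is $\GL(V)^\phi$-equivariant. It is injective, because $\sE((\alpha_i))$ restricts to $\alpha_i$ on $M_i$.

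\begin{proposition}\label{P:key}
For a norm $\alpha$ on $V$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\alpha$ is fixed by $\phi(\SL_2(\R))$;
\item $X$ and $Y$, and hence also $H=[X,Y]$, lie in $\ord_\alpha$;
\item $\alpha$ lies in the image of $\sE$.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomials $\exp$ and $\log$ above have coefficients in $\R$. Hence $\phi(\SL_2(\R))$ and $\{X,Y\}$ generate the same $\R$-algebra, and (a) is equivalent to (b). By \eqref{E:action}, $X$ and $Y$ only shift coordinates and multiply them by integers, so (c) implies (b).

Assume (b). We show that $\alpha(v)=\max_{i,a}\alpha(v_{i,a})$ for all $v\neq0$. The inequality $\leq$ follows from \eqref{E:coords}, since $Y\in\ord_\alpha$. For the reverse inequality, we use induction on the largest $i$ such that some $v_{i,a}$ is nonzero. For this $i$ and for $0\leq a<i$,
\begin{equation}\label{E:key}
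X^{i-1}Y^{i-1-a}\,v=(i-1)!^2\;v_{i,a}.
\end{equation}
Indeed, by \eqref{E:action}, $X^{i-1}Y^c$ kills $M_j$ unless $i-1\leq c\leq j-1$. For $j\leq i$ this leaves only $j=i$ and $c=i-1$, and then it acts by $\prod_{b=1}^{i-1}b(i-b)=(i-1)!^2$.

Since $(i-1)!$ is a unit, \eqref{E:key} gives $\alpha(v_{i,a})\leq\alpha(v)$ for every $a$. Therefore $v'=v-\sum_aY^av_{i,a}$ satisfies $\alpha(v')\leq\alpha(v)$. The remaining coordinates of $v$ are those of $v'$, and by induction they have norm at most $\alpha(v')$.
\end{proof}

\begin{lemma}\label{L:dual}
If $G$ is classical, then $\sE((\alpha_i))^\vee=\sE((\alpha_i^\vee))$, where $\alpha_i^\vee$ is the dual of $\alpha_i$ with respect to $F_i$.
\end{lemma}

\begin{proof}
Put $\alpha=\sE((\alpha_i))$. By \eqref{E:form}, $|F(v,w)|\leq\max_{i,a}\alpha_i^\vee(v_{i,a})\cdot\alpha(w)$, which gives $\leq$. Taking $w=Y^{i-1-a}u$ with $u\in M_i$, we have $|F(v,w)|=|F_i(v_{i,a},u)|$ and $\alpha(w)=\alpha_i(u)$. Hence $\alpha^\vee(v)\geq\alpha_i^\vee(v_{i,a})$ for all $i$ and $a$.
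\end{proof}

\begin{theorem}\label{T:building}
Let $G$ be $\GL(V)$, $\SL(V)$ or a classical group, and suppose that $\ell\leq p$. Then $\buil(Y,H,X)=\buil(G)^{\phi(\SL_2(\R))}$, and $\sE$ induces a $G^\phi$-equivariant bijection from $\buil(G^\phi)$ onto this set.
\end{theorem}

\begin{proof}
For $G=\GL(V)$, this is Proposition~\ref{P:key}, read through (B1), (B3) and \eqref{E:cent}.

For $G=\rU(V,F)$, we restrict to self-dual norms, by (B2). Lemma~\ref{L:dual} and the injectivity of $\sE$ show that $\sE((\alpha_i))$ is self-dual exactly when every $\alpha_i$ is. By \eqref{E:cent}, this says that $(\alpha_i)\in\buil(G^\phi)$. Passing to $\SU(V,F)$ changes neither $\buil(G)$ nor $\buil(G^\phi)$, because the reduced norm maps $\rU(V,F)$ to a finite group or an anisotropic torus.

For $G=\SL(V)$, we divide by scaling. The operators in \eqref{E:exp} fix nonzero vectors, so if they fix the class of a norm then they fix the norm. By Proposition~\ref{P:key}, both sets in the statement are therefore identified by $\sE$ with $\buil(C)/\mathbb{R}_{>0}$, where $C=\GL(V)^\phi$. Now $\buil(C)=\buil(C_\der)\times\mathbb{R}^I$, where translation by $(t_i)$ multiplies each $\alpha_i$ by $e^{t_i}$. As $G^\phi$ is the kernel of the character $\prod_i\Nrd(g_i)^i$ of $C$, its building is the $G^\phi$-stable subset
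\[
\buil(C_\der)\times\Big\{(t_i)\ \Big|\ \sum_i i\,m_it_i=0\Big\}.
\]
The hyperplane is complementary to $\mathbb{R}(1,\ldots,1)$, so this subset maps bijectively onto $\buil(C)/\mathbb{R}_{>0}$.
\end{proof}

If each $\alpha_i$ is split by a basis $(e_{i,s})_s$ of $M_i$, then $\sE((\alpha_i))$ is split by the basis $(Y^ae_{i,s})$ and takes the value $\alpha_i(e_{i,s})$ on $Y^ae_{i,s}$. The identification is thus affine. In particular, the dimension of $\buil(Y,H,X)$ is the split rank of $G^\phi$, which is the consequence used in \cite[\S7]{BMNY}.

\begin{example}\label{Ex:sharp}
Let $k$ have characteristic zero, let $V=U_{p+1}$ be the space of forms of degree $p$ in $x$ and $y$, and let $G=\SL(V)$. Then $G^\phi$ is finite, so its building is a point. Let $L$ be the lattice of forms with coefficients in $\R$, and put $L'=\R x^p+\R y^p+\varpi L$. Since $(ax+by)^p\equiv a^px^p+b^py^p$ modulo $pL$ for $a,b\in\R$, both lattices are stable under $\SL_2(\R)$. They are also stable under $X=x\partial_y$ and $Y=y\partial_x$. As $\varpi L\subsetneq L'\subsetneq L$, they define distinct points of $\buil(G)$. So the bound $\ell\leq p$ cannot be replaced by $\ell\leq p+1$.
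\end{example}

\section{Counting orbits of orthogonal groups}\label{S:count}

Now let $D=k$ and let $F$ be symmetric, with quadratic form $q$. The assumption $\ell\leq p$ is no longer needed. Let $\W$ be the Witt group of $k$, and write $\dim\omega$ for the anisotropic dimension of $\omega\in\W$. A quadratic form is determined by its dimension and its Witt class. The forms of dimension $m$ therefore correspond to the elements of
\[
S_m=\{\omega\in\W\mid\dim\omega\leq m,\ \dim\omega\equiv m\bmod 2\}.
\]

The following parametrization is well known \cite[I.6]{Waldspurger}; we include its derivation from Section~\ref{S:triples}. Let $m_i$ be the multiplicity of $i$ in $\lambda$.

\begin{lemma}\label{L:param}
The $\Orth(q)$-orbits of Jordan type $\lambda$ correspond to the tuples $(s_i)$, indexed by the distinct odd parts $i$ of $\lambda$, such that $s_i\in S_{m_i}$ and $\sum s_i$ is the class of $q$. Such an orbit splits into two $\SO(q)$-orbits if $\lambda$ has no odd part, and is a single $\SO(q)$-orbit otherwise.
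\end{lemma}

\begin{proof}
By the Jacobson--Morozov and Kostant theorems, sending a triple to $X$ is a bijection from conjugacy classes of Lie triples (the zero triple included) to nilpotent orbits, for either group \cite[VIII, \S11]{Bourbaki}, \cite{McNinch2005}. By \eqref{E:action} and \eqref{E:form}, a quadratic space with a Lie triple is determined up to isometry by the spaces $(M_i,F_i)$. The same formulas construct one from any nondegenerate forms $F_i$ that are symmetric for odd $i$ and alternating for even $i$.

The alternating forms are determined by their dimensions. In \eqref{E:form}, the terms with $a\neq i-1-a$ pair off into hyperbolic spaces. So the Witt class of $V$ is the sum, over odd $i$, of the classes $s_i$ of $(-1)^{(i-1)/2}F_i$. This proves the first assertion. An orbit splits exactly when $\Orth(q)^\phi\subset\SO(q)$, and by \eqref{E:cent} this happens exactly when there is no odd part.
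\end{proof}

By Springer's theorem, $\W=\W_\resk\times\W_\resk$ with $\dim(\omega_1,\omega_2)=\dim\omega_1+\dim\omega_2$, where the Witt group $\W_\resk$ of $\resk$ has four elements, of dimensions $0,1,1,2$ \cite[II.3, VI.1]{Lam}. Let $\nu\in\W_\resk$ be the element of dimension $2$. It has order two, and $Q=(\nu,\nu)$ is the only class of dimension $4$ in $\W$. Hence $|S_1|=4$, the set $S_2$ consists of the seven even classes other than $Q$, and for $m\geq3$ the set $S_m$ consists of all eight classes of the parity of $m$.

\begin{lemma}\label{L:eigen}
The function $f(\omega)=2-\dim\omega$ satisfies
\[
\sum_{s\in S_m}f(\omega-s)=\theta_mf(\omega),
\]
where $\theta_1=2$, $\theta_2=1$, and $\theta_m=0$ for $m\geq3$.
\end{lemma}

\begin{proof}
We have $f(\omega_1,\omega_2)=f_0(\omega_1)+f_0(\omega_2)$, where $f_0=1-\dim$ on $\W_\resk$. Translation by $\nu$ changes the sign of $f_0$, so translation by $Q$ changes the sign of $f$. Thus $f$ sums to zero over the even classes and over the odd classes. This settles $m\geq3$, and for $m=2$ the sum is $-f(\omega-Q)=f(\omega)$.

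The set $S_1$ consists of the classes $(s,0)$ and $(0,s)$, where $s$ runs over the two odd classes of $\W_\resk$. These two differ by $\nu$, so the terms $f_0(\omega_1-s)$ cancel, as do the terms $f_0(\omega_2-s)$. What remains is $2f_0(\omega_2)+2f_0(\omega_1)$.
\end{proof}

\begin{theorem}\label{T:count}
The number of $\Orth(q)$-orbits of Jordan type $\lambda$ in $\so(q)$ is given by \eqref{E:count}. The number of $\SO(q)$-orbits is the same, except that it is two when $\ani=0$ and $\lambda$ has no odd part.
\end{theorem}

\begin{proof}
We build the tuples of Lemma~\ref{L:param} one entry at a time, in any order. Let $T(\omega)$ count the partial tuples with sum $\omega$, regarded as a function on the eight classes of the appropriate parity. Adding an entry from $S_m$ replaces $T(\omega)$ by $\sum_{s\in S_m}T(\omega-s)$. For constants $A$ and $B$, Lemma~\ref{L:eigen} shows that it replaces
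\[
A+Bf\qquad\text{by}\qquad |S_m|\,A+\theta_mBf.
\]

If $\chi_{3+}\geq1$, begin with a part of multiplicity at least three. Then $T=1$ initially, and we end with $4^{\chi_1}7^{\chi_2}8^{\chi_{3+}-1}$.

If $\chi_{3+}=0$ and $\chi_1\geq1$, begin with a part of multiplicity one. Then $T=\frac12+\frac12f$ initially, and we end with $\frac12\,4^{\chi_1-1}7^{\chi_2}+2^{\chi_1-2}f$.

Otherwise every entry lies in $S_2$. Write $T_b$ for the count with $b$ entries and $\delta_\omega$ for the indicator function of $\omega$. Then $T_0=\delta_0$ and $T_{b+1}(\omega)=7^b-T_b(\omega-Q)$, whence
\[
T_b=\tfrac18\left(7^b-(-1)^b\right)+(-1)^b\delta_{bQ}.
\]

Evaluating at the class of $q$ gives \eqref{E:count} in each case. If $\lambda$ has no odd part, this number is $1$ for $\ani=0$ and $0$ otherwise, so the last assertion follows from Lemma~\ref{L:param}.
\end{proof}

\end{document}
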